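\documentclass[oneside,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZG}{\mathbb{Z}\Gamma}

\begin{document}\frenchspacing

\title[Ergodicity of principal algebraic actions]{An elementary proof of the ergodicity of principal algebraic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each element $f$ of the integral group ring of a countable group $\Gamma$ defines an action $\alpha_f$ of $\Gamma$ on the compact dual of $\ZG/\ZG f$. Li, Peterson and Schmidt proved that $\alpha_f$ is ergodic if $\Gamma$ is not virtually cyclic and right multiplication by $f$ is injective on $\ell^2(\Gamma,\R)$.

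We give a short, self-contained proof of this theorem. In place of von Neumann algebras and Stallings' theorem it uses a geometric series and a ping-pong argument, and it works with $\ell^p$ for any $1<p<\infty$ (Theorem \ref{t:main}). We also reprove their companion theorem, in which $\Gamma$ is more restricted and $f$ is only assumed not to be a right zero-divisor (Theorem \ref{t:divisor}).
\end{abstract}

\maketitle

\section{Principal Algebraic Group Actions}\label{s:introduction}

Throughout, $\Gamma$ is a countably infinite discrete group. We write elements of $\R^\Gamma$ as formal sums $v=\sum_\gamma v_\gamma\cdot\gamma$, so that the group ring $\ZG$ consists of the finitely supported sums with integer coefficients. Any $v\in\R^\Gamma$ can be multiplied on either side by a finitely supported $g\in\R^\Gamma$. In particular $(\delta v)_\gamma=v_{\delta^{-1}\gamma}$ for $\delta\in\Gamma$. For $v\in\ell^p(\Gamma,\R)$ the triangle inequality gives
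\begin{equation}\label{eq:norm}
\|vg\|_p\le\|v\|_p\,\|g\|_1 .
\end{equation}
An element $f\in\ZG$ is a \textit{right zero-divisor} if $gf=0$ for some nonzero $g\in\ZG$.

\begin{defi}
For $f\in\ZG$ let $X_f$ be the Pontryagin dual of $\ZG/\ZG f$. The \textit{principal algebraic action} $\alpha_f$ is the action of $\Gamma$ on $X_f$ dual to left multiplication. Ergodicity of $\alpha_f$ always refers to Haar measure.
\end{defi}

Hayes \cite{Hayes} showed that every $\alpha_f$ is ergodic when $\Gamma$ is a nonabelian free group, a noncyclic torsion-free nilpotent group, or a group which is not finitely generated. Li, Peterson and Schmidt \cite{LPS} then obtained two general theorems. The first is \cite[Theorem 1.2]{LPS}. The second, for $p=2$, is \cite[Theorem 1.3]{LPS}.

\begin{theo}\label{t:divisor}
Suppose that $f\in\ZG$ is not a right zero-divisor. Then $\alpha_f$ is ergodic in each of the following cases.
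\begin{enumerate}
\item Some finitely generated subgroup of $\Gamma$ has one end. This includes the case of a finitely generated amenable subgroup which is not virtually cyclic.
\item $\Gamma$ has no finite generating set.
\item Some nonamenable subgroup $\Gamma_0\subset\Gamma$ has first $\ell^2$-Betti number $\beta_1^{(2)}(\Gamma_0)=0$. This includes the case of an infinite subgroup with property $T$.
\end{enumerate}
\end{theo}

\begin{theo}\label{t:main}
Suppose that $\Gamma$ is not virtually cyclic, and let $f\in\ZG$. If the map $v\mapsto vf$ is injective on $\ell^p(\Gamma,\R)$ for some $1<p<\infty$, then $\alpha_f$ is ergodic.
\end{theo}

\begin{rema}
Linnell's analytic zero-divisor conjecture \cite{Linnell} predicts, for torsion-free $\Gamma$, that every nonzero $f$ acts injectively on $\ell^2(\Gamma,\R)$. As noted in \cite{LPS}, if $\Gamma$ has this property and is not virtually cyclic, then every $\alpha_f$ is ergodic: Theorem \ref{t:main} covers $f\ne0$, and $\alpha_0$ is a Bernoulli shift.
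\end{rema}

Like \cite{LPS}, we reduce both theorems to the triviality of a cocycle. The proof of Theorem \ref{t:main} in \cite{LPS} then separates amenable from nonamenable groups. For the former it quotes theorems of Stallings \cite{Stallings} and Houghton \cite{Houghton}. For the latter it approximates the cocycle by coboundaries, using a polar decomposition and spectral projections in the group von Neumann algebra, and concludes with a spectral gap and a fixed point argument.

We use a different alternative: a finitely generated group which is not virtually cyclic has one end or contains a free semigroup on two generators $x,y$. In the second case the powers of $q=(x+y)/2$ decay exponentially in $\ell^p$, and the series $\sum_nq^n$ solves the cocycle equation explicitly. Amenability plays no role, and the only result quoted in the proof of Theorem \ref{t:main} is the standard ergodicity criterion, Theorem \ref{t:criterion}.

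The series itself is not new. Lind and Schmidt \cite[Section 8]{LS2} point out that $2-x-y$ has a square-summable inverse on the free group, and Hayes \cite[Section 3.1]{Hayes2} studies such inverses in general. Those papers invert the element $f$ which defines the action. Here $f$ need not have an inverse, and the element we invert is built from the stabilizer of a character of $X_f$.

\section{Cohomological results}\label{s:cohomology}

Let $\Lambda\subset\Gamma$ be a subgroup. A \textit{cocycle} is a map $c\colon\Lambda\longrightarrow\ZG$ with
\begin{equation}\label{eq:cocycle}
c(\delta\delta')=c(\delta)+\delta c(\delta'),\qquad\delta,\delta'\in\Lambda .
\end{equation}
It is a \textit{coboundary} if there is a $b\in\ZG$ with $c(\delta)=(1-\delta)b$ for all $\delta\in\Lambda$. The following observation, taken from the proof of \cite[Proposition 2.4]{LPS}, allows us to look for $b$ in $\ell^p$.

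\begin{lemm}\label{l:integer}
Let $\Lambda\subset\Gamma$ be an infinite subgroup and $b\in\ell^p(\Gamma,\R)$, where $1\le p<\infty$. If $(1-\delta)b\in\ZG$ for all $\delta\in\Lambda$, then $b\in\ZG$. If $(1-\delta)b=0$ for all $\delta\in\Lambda$, then $b=0$.
\end{lemm}

\begin{proof}
In the first case $b$ is constant modulo $1$ on each coset $\Lambda\gamma$. These cosets are infinite and $b$ tends to $0$ at infinity, so $b$ is integer-valued, and hence finitely supported. In the second case $b$ itself is constant on each coset, so it vanishes.
\end{proof}

The next proposition contains all the analysis needed for Theorem \ref{t:main}.

\begin{prop}\label{p:series}
Let $\Lambda\subset\Gamma$ be a subgroup containing a free semigroup on two generators. Let $1<p<\infty$, and let $f\in\ZG$ be such that $v\mapsto vf$ is injective on $\ell^p(\Gamma,\R)$. If $c\colon\Lambda\longrightarrow\ZG$ is a cocycle and $\delta\mapsto c(\delta)f$ is a coboundary, then $c$ is a coboundary.
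\end{prop}

\begin{proof}
Choose $h\in\ZG$ with $c(\delta)f=(1-\delta)h$ for all $\delta\in\Lambda$. Let $x,y$ be the generators of the semigroup and put
\[
q=\tfrac12(x+y),\qquad g=\tfrac12\bigl(c(x)+c(y)\bigr),
\]
so that $gf=(1-q)h$. The $2^n$ words of length $n$ in $x,y$ are distinct elements of $\Gamma$, so $\|q^n\|_p=2^{-n(1-1/p)}$. By \eqref{eq:norm}, the series $b=\sum_{n\ge0}q^ng$ converges in $\ell^p(\Gamma,\R)$, and
\[
bf=\sum_{n\ge0}q^n(1-q)h=h-\lim_{n\to\infty}q^nh=h .
\]
Hence $(1-\delta)bf=c(\delta)f$ for all $\delta\in\Lambda$. Injectivity gives $(1-\delta)b=c(\delta)$, and $b\in\ZG$ by Lemma \ref{l:integer}.
\end{proof}

We turn to ends. Let $G$ be an infinite group with a finite symmetric generating set $S\ni1$, and let $|\cdot|$ be the word length. In the Cayley graph we join $\gamma$ to $s\gamma$ for $s\in S$, so that right translations are graph automorphisms. For $A\subset G$ we write $A^c=G\smallsetminus A$, and $\partial A$ denotes the set of endpoints of the edges between $A$ and $A^c$. The group $G$ has \textit{one end} if every $A$ with $\partial A$ finite is finite or cofinite. Equivalently, deleting finitely many edges always leaves a component with finite complement.

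The following fact is \cite[Proposition 2.1]{LPS}, where it is deduced from \cite{Houghton}. We give the usual direct argument; compare \cite[Section 3]{LS1} for the Heisenberg group.

\begin{prop}\label{p:end}
If $\Lambda\subset\Gamma$ is a finitely generated subgroup with one end, then all cocycles $c\colon\Lambda\longrightarrow\ZG$ are coboundaries.
\end{prop}

\begin{proof}
Choose representatives $r$ of the cosets $\Lambda r$, and define $w\in\Z^\Gamma$ by $w_{\delta r}=c(\delta)_{\delta r}$ for $\delta\in\Lambda$. Evaluating \eqref{eq:cocycle} at $\delta\delta'r$ gives $w_{\delta\delta'r}=c(\delta)_{\delta\delta'r}+w_{\delta'r}$. Thus $(1-\delta)w=c(\delta)$ for all $\delta\in\Lambda$.

View each coset as a copy of the Cayley graph of $\Lambda$. Since $(1-s)w$ has finite support for each generator $s$, the value of $w$ changes along only finitely many edges in total. So $w$ is constant on all but finitely many cosets, and on each remaining coset it is constant off a finite set. Subtracting these constants, coset by coset, yields $b\in\ZG$ with $(1-\delta)b=c(\delta)$.
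\end{proof}

The next proposition shows that Propositions \ref{p:series} and \ref{p:end} together cover all the finitely generated groups we need. It is a weak form of a well-known consequence of Stallings' theorem. Our proof combines the classical translation argument of Hopf \cite{Hopf} and Freudenthal \cite{Freudenthal} with ping-pong.

\begin{prop}\label{p:pingpong}
Let $G$ be a finitely generated group which is not virtually cyclic and does not have one end. Then there are $x,y\in G$ and a nonempty set $B\subset G$ with $\partial B$ finite such that $Bx$ and $By$ are disjoint subsets of $B$. In particular, $x$ and $y$ generate a free semigroup.
\end{prop}

\begin{proof}
Fix $A\subset G$ with $\partial A$ finite and both $A$ and $A^c$ infinite. We first prove:
\begin{itemize}
\item[$(*)$] \textit{If $D\subset G$ is infinite and $\partial D$ is finite, then $B\gamma\subset D\smallsetminus\partial D$ for some $B\in\{A,A^c\}$ and $\gamma\in G$.}
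\end{itemize}
Let $L$ be a ball containing $\partial D$. The set $D^c\cup L$ is connected, because a path cannot leave $D^c$ before meeting $L$. Choose $\gamma\in D$ whose distance from $L$ exceeds $|k|$ for every $k\in\partial A$. For such $k$, a shortest path from $\gamma$ to $k\gamma$ misses $L$ and therefore stays in $D$. So $\partial(A\gamma)=(\partial A)\gamma$ is disjoint from the connected set $D^c\cup L$. That set thus lies in one of $A\gamma$ and $A^c\gamma$, and the other one lies in $D\smallsetminus L$. This proves $(*)$.

Next, after interchanging $A$ and $A^c$ if necessary, there is a $t\in G$ with
\begin{equation}\label{eq:shift}
At\subset A\smallsetminus\partial A .
\end{equation}
Indeed, apply $(*)$ to $D=A$ and to $D=A^c$. If $B=D$ in either case, we are done. Otherwise $A^c\gamma_1\subset A\smallsetminus\partial A$ and $A\gamma_2\subset A^c$ for some $\gamma_1,\gamma_2$, and we take $t=\gamma_2\gamma_1$.

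Now put $D=A\smallsetminus At$, which has finite boundary. From \eqref{eq:shift} we get $SAt\subset A$, and hence $S^nAt^n\subset A$ for all $n\ge1$. Given $z\in G$, choose $n$ so large that $S^nz$ meets both $A$ and $A^c$. Then $zt^n\in A$ and $zt^{-n}\notin A$, so $zt^j\in D$ for some $j\in\Z$. Hence $G=D\langle t\rangle$. As $G$ is not virtually cyclic, $D$ is infinite.

By $(*)$ we have $B\gamma\subset A\smallsetminus At$ for some $B\in\{A,A^c\}$ and $\gamma\in G$. If $B=A$, take $x=t$ and $y=\gamma$. If $B=A^c$, then $B$ and $B\gamma$ are disjoint subsets of $Bt=(At)^c$, and we take $x=t^{-1}$ and $y=\gamma t^{-1}$.

Finally, if $w$ is a nonempty word in $x,y$, then $Bw$ lies in $Bx$ or in $By$, according to the last letter of $w$. By cancelling common final letters we see that distinct words give distinct sets $Bw$, and that distinct words of equal length give disjoint sets.
\end{proof}

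The remaining two results of this section are needed only for Theorem \ref{t:divisor}. The first is usually derived from Stallings' theorem; another short proof is in \cite{MV}.

\begin{coro}\label{c:amenable}
A finitely generated amenable group $G$ is virtually cyclic or has one end.
\end{coro}

\begin{proof}
Otherwise take $B,x,y$ from Proposition \ref{p:pingpong}, and let $W_n$ be the set of words of length $n\ge1$ in $x,y$. The $2^n$ sets $Bw$, $w\in W_n$, are disjoint, so $B$ is null for a right-invariant mean on $G$. Hence the sets $Bw^{-1}$, $w\in W_n$, do not cover $G$. Let $P$ be a geodesic from a point of $B$ to a point outside their union.

For each $w\in W_n$ the path $Pw$ starts in $B$ and ends in $B^c$, so $zw\in\partial B$ for some $z\in P$. Then $|z|\le Cn$, with $C$ independent of $n$ and $w$. The geodesic $P$ has at most $2Cn+1$ such points $z$, and $w$ is determined by $z$ and $zw$. Thus $2^n\le(2Cn+1)\,|\partial B|$ for every $n$, which is impossible.
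\end{proof}

We use the hypothesis $\beta_1^{(2)}(\Lambda)=0$ in its cohomological form: for a countable nonamenable group $\Lambda$, it implies that every map $c\colon\Lambda\longrightarrow\ell^2(\Lambda,\R)$ satisfying \eqref{eq:cocycle} has the form $c(\delta)=(1-\delta)b$ with $b\in\ell^2(\Lambda,\R)$ (see \cite{BV} and \cite[Corollary 2.4]{PT}). The next statement is \cite[Proposition 2.2]{LPS}. Passing to integer values on each coset first makes the approximation argument used there unnecessary.

\begin{prop}\label{p:betti}
If $\Lambda\subset\Gamma$ is a nonamenable subgroup with $\beta_1^{(2)}(\Lambda)=0$, then all cocycles $c\colon\Lambda\longrightarrow\ZG$ are coboundaries.
\end{prop}

\begin{proof}
For each coset $\Lambda r$ there is a $b_r\in\ell^2(\Lambda r,\R)$ such that $(1-\delta)b_r$ is the restriction of $c(\delta)$ to $\Lambda r$, for all $\delta\in\Lambda$. By Lemma \ref{l:integer}, $b_r\in\ZG$. Locally finite groups are amenable, so some finite set $F\subset\Lambda$ generates an infinite subgroup. On all but finitely many cosets every $c(\delta)$, $\delta\in F$, vanishes. For these cosets $b_r$ is $\langle F\rangle$-invariant, and hence zero. So $b=\sum_rb_r$ lies in $\ZG$, and $c(\delta)=(1-\delta)b$.
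\end{proof}

\section{Ergodicity of principal actions}\label{s:ergodicity}

The link with ergodicity is the classical criterion \cite[Lemma 1.2]{Schmidt}, which for principal actions reads as follows.

\begin{theo}\label{t:criterion}
The action $\alpha_f$ is ergodic if and only if $0$ is the only element of $\ZG/\ZG f$ with a finite $\Gamma$-orbit.
\end{theo}

In both Theorems \ref{t:divisor} and \ref{t:main}, $f$ is not a right zero-divisor. Let $h\in\ZG$ be such that the stabilizer $\Delta$ of $h+\ZG f$ has finite index in $\Gamma$. We must show that $h\in\ZG f$. As in \cite{LPS}, the equation
\begin{equation}\label{eq:stabilizer}
(1-\delta)h=c(\delta)f,\qquad\delta\in\Delta,
\end{equation}
determines a unique map $c\colon\Delta\longrightarrow\ZG$, and uniqueness implies that $c$ is a cocycle. \textit{It suffices to show that $c$ is a coboundary on some infinite subgroup $\Lambda\subset\Delta$.} Indeed, if $b\in\ZG$ and $c(\delta)=(1-\delta)b$ on $\Lambda$, then $h-bf$ is $\Lambda$-invariant, so $h=bf$ by Lemma \ref{l:integer}.

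\begin{proof}[Proof of Theorem \ref{t:divisor}]
(1) Let $\Gamma_0\subset\Gamma$ be finitely generated with one end. These properties pass to its finite-index subgroup $\Delta\cap\Gamma_0$, to which we apply Proposition \ref{p:end}. The amenable case is included by Corollary \ref{c:amenable}.

(2) We shorten the argument of Hayes reproduced in \cite{LPS}. Let $\Gamma_0$ be the subgroup generated by the supports of $f$ and $h$. It has infinite index, since $\Gamma$ is not finitely generated, so there is a $\delta\in\Delta\smallsetminus\Gamma_0$. Restriction to $\Gamma_0$ commutes with right multiplication by $f$, and it annihilates $\delta h$. Applied to \eqref{eq:stabilizer}, it gives $h=(c(\delta)|_{\Gamma_0})f\in\ZG f$.

(3) The finite-index subgroup $\Delta\cap\Gamma_0$ of $\Gamma_0$ is nonamenable. Its first $\ell^2$-Betti number is that of $\Gamma_0$ multiplied by the index \cite[Theorem 6.54]{Lueck}, and so is zero. Apply Proposition \ref{p:betti}. Infinite groups with property $T$ are included because they are nonamenable and have $\beta_1^{(2)}=0$ \cite[Corollary 6]{BV}.
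\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By case (2) above we may assume that $\Gamma$ is finitely generated. Then $\Delta$ is finitely generated and not virtually cyclic. If $\Delta$ has one end, $c$ is a coboundary by Proposition \ref{p:end}. If not, $\Delta$ contains a free semigroup on two generators by Proposition \ref{p:pingpong}, and $c$ is a coboundary by \eqref{eq:stabilizer} and Proposition \ref{p:series}.
\end{proof}

\begin{rema}\label{r:sharp}
Theorem \ref{t:main} fails for $p=1$. In particular, the two theorems cannot be merged by asking only that $\Gamma$ not be virtually cyclic and $f$ not be a right zero-divisor.

To see this, let $\Gamma=F\times S_3$ with $F$ free on $x,y$. Let $e_{ij}$ be matrix units of the summand $M_2(\mathbb{Q})$ of $\mathbb{Q}S_3$, put $e=e_{11}+e_{22}$, and choose an integer $k\ge1$ with all $ke_{ij}\in\Z S_3$. Set
\[
f=k\bigl(1-e+(1-x)e_{11}+(1-y)e_{21}\bigr),\qquad h=k^2e_{11}.
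\]
Then $(1-x)h=ke_{11}f$ and $(1-y)h=ke_{12}f$, so $F$ fixes $h+\ZG f$. Substituting $x=y=1$ shows that $h\notin\ZG f$. Hence $\alpha_f$ is not ergodic.

On the other hand, write $v\in\ell^1(\Gamma,\R)$ as $v(1-e)+\sum v_{ij}e_{ij}$ with $v_{ij}\in\ell^1(F,\R)$. If $vf=0$, then $v(1-e)=0$ and $v_{i1}(1-x)+v_{i2}(1-y)=0$ for $i=1,2$. The last equation says that $(v_{i1},v_{i2})$ is a summable flow with zero divergence on the Cayley tree of $F$. Summing the divergence over the vertices on one side of an edge shows that the flow vanishes on that edge. Thus $v=0$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BV} M.E.B. Bekka and A. Valette, \textit{Group cohomology, harmonic functions and the first $L^2$-Betti number}, Potential Anal. \textbf{6} (1997), 313--326.

\bibitem{Freudenthal} H. Freudenthal, \textit{\"Uber die Enden diskreter R\"aume und Gruppen}, Comment. Math. Helv. \textbf{17} (1945), 1--38.

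\bibitem{Hayes} B.R. Hayes, \textit{Ergodicity of nilpotent group actions, Gauss's lemma and mixing in the Heisenberg group}, Senior thesis, University of Washington.

\bibitem{Hayes2} B. Hayes, \textit{Harmonic models and Bernoullicity}, arXiv:1904.03528.

\bibitem{Hopf} H. Hopf, \textit{Enden offener R\"aume und unendliche diskontinuierliche Gruppen}, Comment. Math. Helv. \textbf{16} (1944), 81--100.

\bibitem{Houghton} C.H. Houghton, \textit{Ends of groups and the associated first cohomology groups}, J. London Math. Soc. (2) \textbf{6} (1972), 81--92.

\bibitem{LPS} H. Li, J. Peterson and K. Schmidt, \textit{Ergodicity of principal algebraic group actions}, Contemp. Math. \textbf{631} (2015), 201--210; arXiv:1312.3098.

\bibitem{LS1} D. Lind and K. Schmidt, \textit{A survey of algebraic actions of the discrete Heisenberg group}, arXiv:1502.06243.

\bibitem{LS2} D. Lind and K. Schmidt, \textit{New examples of Bernoulli algebraic actions}, arXiv:1905.09966.

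\bibitem{Linnell} P.A. Linnell, \textit{Zero divisors and $L^2(G)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 49--53.

\bibitem{Lueck} W. L\"uck, \textit{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, Berlin, 2002.

\bibitem{MV} S. Moon and A. Valette, \textit{Non-properness of amenable actions on graphs with infinitely many ends}, in: Ischia Group Theory 2006, World Scientific, 2007.

\bibitem{PT} J. Peterson and A. Thom, \textit{Group cocycles and the ring of affiliated operators}, Invent. Math. \textbf{185} (2011), 561--592.

\bibitem{Schmidt} K. Schmidt, \textit{Dynamical systems of algebraic origin}, Birkh\"auser, Basel, 1995.

\bibitem{Stallings} J. Stallings, \textit{Group theory and three-dimensional manifolds}, Yale University Press, New Haven, 1971.

\end{thebibliography}

\end{document}
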